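\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\l{\lambda}\def\L{\Lambda}\def\g{\gamma}\def\G{\Gamma}\def\D{\Delta}
\def\s{\sigma}\def\ve{\varepsilon}\def\vp{\varphi}\def\z{\zeta}\def\iy{\infty}
\def\gS{\mathfrak S}\def\gD{\mathfrak D}\def\gR{\mathfrak R}\def\gT{\mathfrak T}\def\gZ{\mathfrak Z}
\def\cA{\mathcal A}\def\cN{\mathcal N}\def\cQ{\mathcal Q}\def\cS{\mathcal S}
\def\cU{\mathcal U}\def\cP{\mathcal P}\def\cM{\mathcal M}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}\def\supp{\operatorname{supp}}
\def\wh{\widehat}\def\wt{\widetilde}\def\ol{\overline}\def\no{\noindent}

\begin{document}

\title[Characterization of states]{Characterization of eigenvalues and resonances for periodic plus compactly supported potentials on the half-line}
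\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the half-line Schr\"odinger operator whose potential is the sum of a fixed periodic $p\in L^1_{loc}$ and a compactly supported $q\in L^1$. We obtain the following:
1) necessary and sufficient conditions for a divisor on the Riemann surface of $p$ to be the set of all states (eigenvalues, resonances and virtual states) of $H$,
2) asymptotics of the state in the $n$-th gap, with an error proportional to the gap length,
3) the states determine $q$ even after one state is deleted from each open gap,
4) up to finitely many points, the possible sets of non-real resonances do not depend on $p$,
5) in a bounded region the states are subject only to elementary symmetry, parity and interlacing rules, but if infinitely many gaps are open, then no finite set of states can be moved without moving others.
\end{abstract}

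\maketitle

\section{Introduction and main results}

We study the operator $H$ in $L^2(\R_+)$ defined by
\begin{multline}
H=H_0+q,\qquad H_0f=-f''+pf,\qquad f(0)=0,\\
p\in L^1_{real}(\R/\Z),\qquad q\in\cQ_t=\{q\in L^1_{real}(\R_+):\ \sup\supp q=t\},\quad t>0.
\end{multline}
Let $\D(\l)$ be the Lyapunov function of $-y''+py=\l y$, that is, half the trace of the monodromy matrix. Both $H$ and $H_0$ have the absolutely continuous spectrum
$$
\s=\{\l\in\R:\ \D^2(\l)\le1\}=\bigcup_{n\ge1}[E_{n-1}^+,E_n^-].
$$
We add a constant to $p$ so that $E_0^+=0$. The gaps are $\g_0=(-\iy,0)$ and $\g_n=(E_n^-,E_n^+)$, $n\ge1$. The set $\cN=\{n\ge1:\g_n\ne\emptyset\}$ may be empty, finite or infinite.

The Riemann surface $\L$ of $(\D^2-1)^{1/2}$ is glued from two copies of $\Omega=\C\setminus\s$, the physical sheet $\L_1$ and the nonphysical sheet $\L_2$. Its branch points are $0$ and $E_n^\pm$, $n\in\cN$. For $P\in\L$ we write $\l(P)$ for the projection to $\C$ and $P^*$ for the image under the interchange of sheets. We put $\ve(P)=-1$ on $\L_2$ and $\ve(P)=1$ elsewhere. Let $\g_n^{(1)}$ be the copy of $\g_n$ on $\L_1$, and let $\g_n^c$ be the full preimage of $\ol\g_n$. For $n\in\cN$ the set $\g_n^c$ is a circle, with the angular coordinate $\theta$ given by
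\begin{equation}\label{ang}
\l(P)=\frac{E_n^-+E_n^+}2-\frac{|\g_n|}2\cos\theta(P),\qquad \sin\theta>0\ \text{ on }\g_n^{(1)}.
\end{equation}

For $h\in C_0^\iy(\R_+)$ the function $((H-\l)^{-1}h,h)$ continues meromorphically from $\L_1$ to $\L$. Following \cite{K2}, we call $P\in\L$ a \emph{state} if it is a pole for some $h$. Its multiplicity is the largest order of the pole in a local parameter. States on $\L_1$ are eigenvalues, states at branch points are virtual states, and states on $\L_2$ are resonances. Real resonances are called antibound states. We collect the states in a divisor $\gS(q)$, i.e., a locally finite formal sum of points, and we always count points with multiplicity.

Let $\T=\prod_{n\in\cN}\g_n^c$ be the torus of divisors $\gD=\sum_{n\in\cN}P_n$ with $P_n\in\g_n^c$. The states of $H_0$ form such a divisor, $\gS_0=\sum_{n\in\cN}P_n^0$, and $\l(P_n^0)$ is the $n$-th Dirichlet eigenvalue of $p$ on $[0,1]$.

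Korotyaev \cite{K2} and Korotyaev and Schmidt \cite{KS} found several properties of $\gS(q)$ for $q\in\cQ_t\cap L^2$. Each circle $\g_n^c$ carries an odd number of states, and only one if $n$ is large. Consecutive eigenvalues in a gap are separated by an odd number of antibound states. The number of non-real resonances with $|\l|^{1/2}\le r$ is $2tr/\pi+o(r)$. We strengthen these necessary conditions to conditions which are also sufficient.

For $u\in\cQ_t$ define the entire function
\begin{equation}\label{G}
G_u(\l)=1+\int_0^tu(x)\frac{\sin2zx}{z}\,dx,\qquad \l=z^2 .
\end{equation}
For $j\in\cN$ let $\omega_j$ be the harmonic measure of $\s\cap[0,E_j^-]$ in $\Omega$. Thus $\omega_j$ is bounded and continuous in $\C$, harmonic in $\Omega$, equal to $1$ on $\s\cap[0,E_j^-]$ and equal to $0$ on the rest of $\s$. For a divisor $d$ with multiplicities $d(P)$ put
\begin{equation}
\cA_j(d)=\sum_P d(P)\,\ve(P)\,\omega_j(\l(P)).
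\end{equation}

\no{\bf Definition.} {\it The class $\cS_t$ consists of the divisors $\gS\ge0$ on $\L$ with the following properties.
\begin{itemize}
\item[(A)] $\gS=\gD+\gR$, where $\gD\in\T$, $\gR\ge0$, and the projection of $\gR$ is the divisor of zeros of $G_u$ for some $u\in\cQ_t$.
\item[(B1)] A point of $\gS$ outside $\L_2$ is simple, and it is either a branch point or a point of some $\g_n^{(1)}$. If $P\in\gS\cap\L_1$, then $P^*\notin\gS$. The set $\gS\cap\g_0^{(1)}$ is finite.
\item[(B2)] Each circle $\g_n^c$, $n\in\cN$, carries an odd number of points of $\gS$.
\item[(B3)] If $P\in\gS\cap\g_n^{(1)}$, $n\ge0$, then an even number of points of $\gS$ lie over $(\l(P),E_n^+]$.
\item[(C)] $\cA_j(\gS)+2tj\equiv\cA_j(\gS_0)\pmod 2$ for every $j\in\cN$.
\end{itemize}}
We write (B) for (B1)--(B3). The series in (C) converge absolutely by Lemma \ref{LG}. For $\gD=\sum P_n\in\T$ put
\begin{equation}\label{phiD}
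\vp_\gD(\l)=\prod_{n\ge1}\frac{\l_n-\l}{(\pi n)^2},\qquad
\l_n=\begin{cases}\l(P_n),&n\in\cN,\\ E_n^\pm,&n\notin\cN.\end{cases}
\end{equation}

\begin{theorem}\label{T1}
Let $p\in L^1_{real}(\R/\Z)$ and $t>0$.

\no i) The mapping $q\mapsto\gS(q)$ is a bijection between $\cQ_t$ and $\cS_t$.

\no ii) The divisor $\gS(q)$ satisfies {\rm(A)} with every $\gD\in\T$ such that $\gD\le\gS(q)$. The corresponding $u$ satisfies $u-q\in L^r(0,t)$ for all $1\le r<\iy$. In particular, $q\in L^r$ iff $u\in L^r$.

\no iii) Let $F=\vp_\gD G_u$. The spectral measure of $H$, and hence $q$, is recovered from the states by
\begin{equation}\label{rho}
d\rho=\frac{|1-\D^2|^{1/2}}{\pi|F|}\,1_\s\,d\l+\sum_{P\in\gS(q)\cap\L_1}\frac{2|1-\D^2|^{1/2}}{|F'|}(\l(P))\,\delta_{\l(P)} .
\end{equation}
\end{theorem}

\no{\bf Remark.} 1) The case $r=2$ describes exactly the class of potentials in \cite{K2}, \cite{KS}. The counting asymptotics of these papers follow from (A) and Levinson's theorem. Conditions (B) are essentially contained there. The new statements are (A), (C) and the sufficiency.

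\no 2) Conditions (A) and (B) involve only the surface $\L$. The sum rules (C) single out $p$ among the periodic potentials with the same spectrum.

\no 3) Condition (A) is expressed through an entire function, and we do not reduce it to geometric conditions on the zeros. This question is unsettled already for $p=0$, see \cite{BG}. Theorem \ref{T3} shows that it is the same question for all $p$.

\medskip
Let $\wh q(z)=\int_0^\iy q(x)e^{2izx}dx$. At high energy the perturbation rotates each state along its circle, and the leading term of the angle does not depend on $p$.

\begin{theorem}\label{T2}
Let $q\in\cQ_t$. For large $n\in\cN$ the only state $P_n$ of $H$ on $\g_n^c$ satisfies
\begin{equation}\label{rot}
\theta(P_n)=\theta(P_n^0)+\frac{\wh q(0)-\Re\wh q(\pi n)}{\pi n}+O(n^{-2})\pmod{2\pi}.
\end{equation}
\end{theorem}

\no{\bf Remark.} By \eqref{ang}, this locates $\l(P_n)$ with an error $O(|\g_n|n^{-2})$. Theorem 1.2 of \cite{K2}, \cite{KS} has the error $O(n^{-2})$, which exceeds the whole gap when $p$ is smooth. Since $P_n$ is an eigenvalue iff $\sin\theta(P_n)>0$, formula \eqref{rot} also covers the two regimes treated separately in Theorems 1.3 and 1.4 of \cite{KS}, and all intermediate ones.

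\medskip
Next we compare $H$ with the operator $H_*=-\frac{d^2}{dx^2}+q_*$, $f(0)=0$. It has no states over $(0,\iy)$. We may therefore regard its states as points of $\L$, keeping their energies, sheets and multiplicities.

\begin{theorem}\label{T3}
Fix $p$ and $t$.

\no i) Delete from $\gS(q)$ one arbitrary state on each circle $\g_n^c$, $n\in\cN$. The remaining states determine $q\in\cQ_t$.

\no ii) For every $q_*\in\cQ_t$ there is a unique $q\in\cQ_t$ such that $\gS(q)$ consists of the states of $H_*$ and of one state on each circle. The mapping $q_*\mapsto q$ is a bijection of $\cQ_t$ onto the set of those $q\in\cQ_t$ which have exactly one state on each circle.

\no iii) For every $q\in\cQ_t$ there is $q_*\in\cQ_t$ such that the states of $H_*$ are the states of $H$ outside the circles, together with finitely many additional resonances.
\end{theorem}

\no{\bf Remark.} Every example of a resonance set for $p=0$, such as those of Belov and Gubkin \cite{BG}, thus occurs for every periodic background.

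\begin{theorem}\label{T4}
Fix $p$ and $t$.

\no i) Let $R$ be an interior point of $\s$. Let $\gT\ge0$ be a finite divisor over the disk $|\l|<R$, invariant under complex conjugation, which satisfies {\rm(B1)}, {\rm(B3)}, and {\rm(B2)} for the gaps $\g_n\subset(0,R)$. Then there is $q\in\cQ_t$ whose states over this disk form exactly the divisor $\gT$.

\no ii) Let $\cN$ be infinite. If $q_1,q_2\in\cQ_t$ and the divisor $\gS(q_1)-\gS(q_2)$ is finite, then $q_1=q_2$.
\end{theorem}

\no{\bf Remark.} Part ii) contrasts with the case $p=0$, where finitely many resonances can be moved while all others stay fixed \cite{K1}.

\medskip
We describe the closest earlier work. For $p=0$ the counting asymptotics go back to Zworski \cite{Z}, and the interlacing rule to Korotyaev \cite{K1} and Simon \cite{S2}. The inverse problem for $p=0$, including the characterization, was solved in \cite{K1} in terms of Jost functions. For periodic $p$ the direct problem is studied in \cite{K2}, \cite{KS} and, on the whole line, in \cite{K3}. Brown and Weikard \cite{BW} proved uniqueness for algebro-geometric backgrounds. We know of no earlier characterization for a non-constant periodic $p$.

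More is known for eventually periodic Jacobi matrices, which have finitely many gaps and finitely many states. Iantchenko and Korotyaev \cite{IK} characterized their Jost functions. Kozhan \cite{Kz} characterized their spectral measures and resonances when all gaps are open and the background is free to vary over the isospectral torus. Conditions (B) and formula \eqref{rho} are the continuous counterparts of his.

Our proofs borrow the following tools. The entire function $F$ comes from \cite{K2}. The Abel map defined by harmonic measures is due to Sodin and Yuditskii \cite{SY}; for Hill's operator see also McKean and Trubowitz \cite{MT}. A potential is produced from a measure by the results of Simon \cite{S1} and Remling \cite{R}, as in \cite[Sect.~6]{KiS}. To prove that this potential is eventually periodic, we adapt the Phragm\'en--Lindel\"of argument which Bennewitz \cite{Be} used for the local Borg--Marchenko theorem.

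Section 2 contains the function theory on $\L$ and the facts from inverse spectral theory that we need. In Section 3 we relate the states to the Weyl function and prove a criterion for eventual periodicity. The four theorems are proved in Section 4.

\section{Preliminaries}

We identify $\L_1$ with $\Omega$ and write $f^*(P)=f(P^*)$. Away from the circles $\g_n^c$ we use the momentum $z=\sqrt\l$, with $\Im z>0$ on $\L_1$ and $\Im z<0$ on $\L_2$. Thus $z^*=-z$. With a large $R_0$ put
$$
U_n=\{z^2:\ |z-\pi n|<1\},\qquad W=\{|\l|>R_0\}\setminus\bigcup_{n\ge1}U_n .
$$
The set $W$ contains the circles $|z|=\pi(n+\frac12)$ for large $n$.

We recall standard facts on the Hill equation, see \cite{M} and \cite[Sect.~2]{K2}. Let $k$ be the quasimomentum, $\cos k=\D$. The function $e^{ik}$ is analytic on $\L$, and $|e^{ik}|<1$ on $\L_1$. Put
$$
w=i\sin k,\qquad\text{so that}\qquad e^{\pm ik}=\D\pm w,\quad w^*=-w,\quad w^2=\D^2-1 .
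$$
On the upper rim of the $n$-th band $k$ increases from $\pi(n-1)$ to $\pi n$, and $(-1)^nw<0$ on $\g_n^{(1)}$. The zeros of $\D^2-1$ are simple at the branch points and double at the closed gaps. The function $v=\Im k$ on $\L_1$ is harmonic in $\Omega$, continuous in $\C$ and zero on $\s$, and $v-|\Im z|$ is bounded. Let $\psi$ be the Floquet solution with $\psi(0)=1$ and $\psi(x+1)=e^{ik}\psi(x)$. Then $m_0=\psi'(0)$ is the Weyl function of $H_0$. We have $E_n^\pm=(\pi n)^2+O(1)$ and, on both sheets over $W$,
\begin{equation}\label{as}
k=z+O(1/z),\qquad \psi(x)=e^{ikx}(1+O(1/z))\quad\text{uniformly in }x\ge0 .
\end{equation}
Integration by parts gives $\int_0^\iy p\psi e^{izx}dx=iz-m_0$. Together with \eqref{as} this yields, for large $c$,
\begin{equation}\label{m0}
m_0=iz-\wh p(z)+O(1/z),\qquad \Im z\ge c .
\end{equation}

Let $\vp_0=\vp_{\gS_0}$, and let $\l_n^0$ be its zeros. The function $\vp_0$ is the value at $x=1$ of the unperturbed solution with $y(0)=0$, $y'(0)=1$. For $\l\in W$ we have $|\pi^2n^2-\l|\ge \mathrm{const}\,(n+|z|)(1+|\pi n-|z||)$, and hence
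\begin{equation}\label{sum}
\sum_{n\ge1}\frac{n^a}{|\pi^2n^2-\l|}=O(|z|^{a-1}\log|z|),\qquad -1\le a<1 .
\end{equation}
Comparing the products factor by factor, we obtain in $W$
\begin{gather}
\label{ph1}\vp_\gD=\frac{\sin z}z\Big(1+O\Big(\frac{\log|z|}{|z|}\Big)\Big),\\
\label{ph2}\frac{\vp_\gD}{\vp_0}=1+O(|z|^{a-1}\log|z|)\qquad\text{if }\ \l_n-\l_n^0=O(n^a),\ \ -1\le a\le0 .
\end{gather}

For $u\in\cQ_t$ we have $G_u=1+O(e^{2t|\Im z|}/|z|)$. So $G_u$ has finitely many zeros in each strip $|\Im z|\le c$. Its exponential type in $z$ is exactly $2t$. Suppose that $G$ is obtained from $G_u$ by moving finitely many zeros, i.e., $G$ is entire and $G/G_u$ is a real rational function equal to $1$ at infinity. Then $z(G-G_u)$ is odd, has type at most $2t$ and lies in $L^2(\R)$, and $G$ has type $2t$. The Paley--Wiener theorem gives
\begin{equation}\label{move}
G=G_{\wt u}\qquad\text{for some }\wt u\in\cQ_t .
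\end{equation}

For large $n\in\cN$ the preimage $\cU_n\subset\L$ of $\ol U_n$ is an annulus around $\g_n^c$. It is bounded by the curves $C_\pm=\{|z\mp\pi n|=1\}$. Let $\langle\cdot\rangle_\pm$ be the mean over $C_\pm$ with respect to arc length in $z$.

\begin{lemma}\label{LA}
Let $Y$ be meromorphic on $\cU_n$ with divisor $P-P'$, where $P,P'\in\g_n^c$. Let $|Y-1|\le\delta\le\frac12$ on $C_\pm$. Then
$$
\theta(P)-\theta(P')=\frac{\langle\log Y\rangle_+-\langle\log Y\rangle_-}{i}+O(\delta/n)\pmod{2\pi}.
$$
\end{lemma}

\begin{proof}
Use the coordinate $\z$ on $\cU_n$ with $\l=\frac12(E_n^-+E_n^+)-\frac14|\g_n|(\z+\z^{-1})$ and $\z=e^{i\theta}$ on $\g_n^c$. The sheet $\L_1$ corresponds to $\Im\z>0$, and there $\Im\l>0$ iff $|\z|<1$. Hence $C_+$ is the inner boundary curve and $C_-$ is the outer one.

Let $b=(\z-e^{i\theta(P')})/(\z-e^{i\theta(P)})$. The function $Yb$ has no zeros or poles and has winding number zero along $C_\pm$. So it has an analytic logarithm. The integrals of this logarithm against $d\z/(2\pi i\z)$ over $C_+$ and $C_-$, both taken counterclockwise in $\z$, are equal. Modulo $2\pi i$, the factor $b$ contributes $0$ on $C_-$ and $i\theta(P')-i\theta(P)$ on $C_+$. Finally, on $C_\pm$ we have, up to orientation,
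$$
\frac{d\z}\z=\frac{d\l}{((\l-E_n^-)(\l-E_n^+))^{1/2}}=(1+O(1/n))\frac{dz}{z\mp\pi n}.
$$
These facts give the formula.
\end{proof}

In the next two lemmas $\gS=\gD+\gR$ satisfies (A) and (B), $G=G_u$, $\gD'\in\T$ and $d=\gS-\gD'$. We also allow the case $t=0$, $G=1$, $\gR=0$. By (A) and (B1), the divisor $d$ is invariant under complex conjugation. Let $g(\l,\mu)$ be the Green function of $\Omega$, set equal to $0$ if $\l$ or $\mu$ lies in $\s$. Define
\begin{equation}\label{L}
L(\l)=2t\,v(\l)+\sum_Pd(P)\,\ve(P)\,g(\l,\l(P)).
\end{equation}

\begin{lemma}\label{LG}
i) The series \eqref{L} converges absolutely and locally uniformly in $\C$ away from its poles. The series $\cA_j(\gS)$ and $\cA_j(\gD')$ converge absolutely.

\no ii) For $\Im z>0$ and large $|z|$ we have $L-\log|G|=\Re J(z)$, where $J$ is analytic, $J$ is real on the imaginary axis, and $J=O(|z|^{-3/4})$ over $W$.
\end{lemma}

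\begin{proof}
i) Let $h$ be one of the functions $\log|G|-2tv$, $\log|z\vp_\gD|-v$, $\log|z\vp_{\gD'}|-v$. It is subharmonic and bounded above in $\Omega$. Let $\mu_l$ be the zeros in $\Omega$ of the corresponding entire function. The maximum principle, applied to $h$ plus a finite sum of Green functions, gives
\begin{equation}\label{gb}
\sum_lg(\l,\mu_l)\le\sup h-h(\l).
\end{equation}
Hence the sum is bounded on every circle $|\l|=r$ which avoids the zeros of that entire function. Inside the circle, the sum of the terms with $|\mu_l|>r$ is at most a constant times the harmonic measure of the circle in $\Omega\cap\{|\l|<r\}$. It therefore tends to $0$ at $\s$ and is continuous. Dini's theorem gives the locally uniform convergence.

Now take a circle in $\Omega$ which separates $\s\cap[0,E_j^-]$ from the rest of $\s$. Outside it, $\omega_j\le \mathrm{const}\cdot g(\l_*,\cdot)$ for any fixed $\l_*\in\Omega$, by the maximum principle. So the series for $\cA_j$ converge absolutely.

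ii) Let $g_0$ be the Green function of $\C\setminus[0,\iy)$, set equal to $0$ if its pole lies in $[0,\iy)$. Let $\cP$ be the Poisson integral in the half-plane $\Im z>0$. Then
\begin{gather*}
g(\cdot,\mu)=g_0(\cdot,\mu)+\cP g(\cdot,\mu),\qquad v=\Im z+\cP v,\\
\log|G|=2t\Im z-\sum_{G(\mu)=0}g_0(\cdot,\mu)+\cP\log|G| .
\end{gather*}
The last identity is the Nevanlinna representation of a function of exponential type which is bounded on $\R$, see \cite[Ch.~III]{Koo}. In $L-\log|G|$ the terms $g_0$ which come from points of $\L_2$ cancel. By (B1), only those from the finitely many points $-\varkappa_l^2$ of $\gS\cap\g_0^{(1)}$, $\varkappa_l>0$, remain. Hence $L-\log|G|=\Re J$, where
$$
J(z)=2\sum_l\log\frac{z+i\varkappa_l}{z-i\varkappa_l}+\frac2{\pi i}\int_0^\iy(L-\log|G|)(x^2)\,\frac{z\,dx}{x^2-z^2}.
$$
We have $J(-\ol z)=\ol{J(z)}$, so it suffices to estimate $J$ for $\Re z\ge0$. The finite sum is $O(1/z)$.

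The function $L$ vanishes on $\s$. On the $n$-th gap, for large $n$, \eqref{gb} gives
$$
|L|\le \mathrm{const}+\big|\log|z\vp_\gD|\big|+\big|\log|z\vp_{\gD'}|\big| .
$$
In the variable $z$ this gap lies within $O(1/n)$ of $\pi n$. By \eqref{ph1} and the maximum principle, $|z\vp_\gD|$ is comparable there with $|z-\sqrt{\l_n}|$, and similarly for $\gD'$. So the integral of $|L(x^2)|$ over the gap is $O(n^{-1}\log n)$. By \eqref{sum}, the contribution of $L$ to $J$ is $O(|z|^{-3/4})$.

For large $x_0$ the function $\log G(x^2)$ is analytic and $O(1/x)$ in the half-strip $\Re x\ge x_0$, $|\Im x|\le1$. It equals $\log|G|$ for real $x$. We move the part $x>x_0$ of the path down to $\Im x=-1$ and find that $\log|G|$ contributes $O(|z|^{-1}\log|z|)$.
\end{proof}

\begin{lemma}\label{LS}
The relations $\cA_j(d)+2tj\in2\Z$, $j\in\cN$, hold iff there is a meromorphic function $S$ on $\L$ such that
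\begin{equation}\label{S}
\log|S|=L\ \text{ on }\L_1,\qquad SS^*=1,\qquad S(E)=(-1)^{d(E)}
\end{equation}
for all branch points $E$. Such a function is real on the gaps and has the divisor $d^*-d$.
\end{lemma}

\begin{proof}
Let $I=[a,b]$ be a bounded component of $\s$. Let it consist of $\nu$ bands, and let $\omega_I$ be its harmonic measure. Put
$$
\alpha_I=2t\nu+\sum_{\l(P)\in\Omega}d(P)\,\ve(P)\,\omega_I(\l(P)).
$$
Since $\omega_j$ is the sum of $\omega_I$ over $I\subset[0,E_j^-]$, the relations in the lemma are equivalent to
\begin{equation}\label{al}
\alpha_I\equiv d(a)+d(b)\pmod2\qquad\text{for all }I .
\end{equation}
The flux of $g(\cdot,\mu)$ out of $I$ is $2\pi\omega_I(\mu)$, and that of $v$ is $2\pi\nu$. So the flux of $L$ is $2\pi\alpha_I$. As $L(\ol\l)=L(\l)$, a harmonic conjugate of $L$ changes by $-\pi\alpha_I$ along the upper rim of $I$ from $a$ to $b$. If $S$ exists, then $S(b)/S(a)=e^{-i\pi\alpha_I}$, which gives \eqref{al}.

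Conversely, assume \eqref{al}. Then all periods of the conjugate of $L$ lie in $2\pi\Z$. So there is a meromorphic $S$ in $\Omega$ with $\log|S|=L$. Since $L=0$ on $\s$, it extends to $\L$ by reflection. Normalize it by $S(0)=(-1)^{d(0)}$. Then $S(\ol\l)=\ol{S(\l)}$, so $S$ is real on the gaps and $SS^*=1$. Its divisor is $d^*-d$ by \eqref{L}.

We check the last condition in \eqref{S} by passing from each branch point to the next one. Across a component $I$ we use \eqref{al}. Across a gap $\g_n$ the real function $S$ is multiplied by $(-1)^l$, where $l$ is the degree of $d$ over the open gap. By (B2), the degree of $d$ on $\g_n^c$ is even, so $l\equiv d(E_n^-)+d(E_n^+)\pmod2$.
\end{proof}

The next lemma is a case of the Jacobi inversion theorem of \cite{SY}. We include a short proof.

\begin{lemma}\label{LJ}
There are continuous functions $r_j:\T\to\R$ such that
\begin{equation}\label{rj}
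\cA_j(\gD)\equiv r_j(\gD)-\theta(P_j)/\pi\pmod2,\qquad j\in\cN .
\end{equation}
The mapping $\cA=(\cA_j):\T\to(\R/2\Z)^\cN$ is a bijection.
\end{lemma}

\begin{proof}
As $\theta$ runs from $0$ to $2\pi$ on $\g_j^c$, the function $\ve\omega_j$ goes continuously from $1$ to $-1$. For $n\ne j$ the function $\omega_j$ has the same value $c\in\{0,1\}$ at both ends of $\g_n$, and $c=0$ if $n>j$. So on $\g_n^c$ the function $\ve\omega_j$ agrees modulo $2$ with the continuous real function $c+\ve(\omega_j-c)$. Applying Lemma \ref{LG} to the points at which $\omega_j$ is largest, we get $\sum_n\max_{\ol\g_n}\omega_j<\iy$. This proves \eqref{rj}.

Given real numbers $\alpha_j$, the mapping $(\theta_j)\mapsto(\pi r_j-\pi\alpha_j)$ takes a product of compact intervals continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point, and there $\cA_j\equiv\alpha_j$ for all $j$. So $\cA$ is onto.

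Suppose that $\cA(\gD)=\cA(\gD')$. Take $S$ from Lemma \ref{LS} with $t=0$ and $d=\gD-\gD'$, and put
$$
Z=\frac{\vp_\gD\vp_{\gD'}}{w^2}\,(S+S^*-2).
$$
This is a meromorphic function of $\l$, and we claim that it is entire. The factor $\vp_\gD\vp_{\gD'}$ cancels the poles of $S+S^*$ and the zeros of $w^2$ at the closed gaps. At a branch point either $\vp_\gD\vp_{\gD'}=0$ or $S=1$. This proves the claim.

By Lemma \ref{LG} ii), \eqref{as} and \eqref{ph1}, we have $Z=O(1/\l)$ on the circles $|z|=\pi(n+\frac12)$. Hence $Z=0$ and $S=1$. Thus $d^*=d$ and $d$ vanishes at the branch points, which forces $\gD=\gD'$.
\end{proof}

For a real $V\in L^1_{loc}[0,\iy)$ let $\Theta,\Phi$ be the solutions of $-y''+Vy=\l y$ with $\Theta(0)=\Phi'(0)=1$ and $\Theta'(0)=\Phi(0)=0$. Locally uniformly in $x$,
\begin{equation}\label{Phi}
\Theta(x)=O(e^{x|\Im z|}),\qquad \Phi(x)=\frac{\sin zx}z+O\Big(\frac{e^{x|\Im z|}}{z^2}\Big).
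\end{equation}
We use three results from inverse spectral theory.

\medskip
\no{\it Marchenko \cite{M}.} The spectral measure of the half-line Dirichlet operator determines its potential.

\no{\it Simon \cite[Theorems 1.4, 1.5, 2.1]{S1}.} For a real $V\in L^1(\R_+)$ the Weyl function equals $iz-\wh{A_V}(z)$ for large $\Im z$, and the integral converges absolutely. The restrictions of $V$ and $A_V$ to $[0,b]$ determine each other.

\no{\it Remling \cite{R}.} A real $A\in L^1(0,b)$ is the restriction of some $A_V$ iff, for all real $f\ne0$ in $L^2(0,b)$,
$$
Q(f):=\int_0^bf^2dx-\frac12\int_0^b\!\!\int_0^bf(x)f(y)\int_{|x-y|/2}^{(x+y)/2}A(s)\,ds\,dx\,dy>0 .
$$

Let $\G_c=\{z^2:\Im z=c\}$, oriented by increasing $\Re z$. This parabola goes clockwise around $(-c^2,\iy)$.

\begin{lemma}\label{LV}
Let $\rho\ge0$ be a measure with support bounded below, with a nonzero absolutely continuous part, and with $\int(1+s^2)^{-1}d\rho<\iy$. Let
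$m(\l)=\mathrm{const}+\int\big(\frac1{s-\l}-\frac s{1+s^2}\big)d\rho(s)$.
Suppose that $m=iz-\wh A(z)$ for large $\Im z$, where $A$ is real and the integral converges absolutely. Then there is a real $V\in L^1_{loc}[0,\iy)$ such that for each $x\ge0$
\begin{equation}\label{Psi}
\Theta(x)+m\Phi(x)=e^{izx}(1+O(1/z))\qquad\text{as }\l\to\pm i\iy .
\end{equation}
\end{lemma}

\begin{proof}
Put $\wt f(\l)=\int_0^bf(x)\frac{\sin zx}z\,dx$. For real $f\in C_0^\iy(0,b)$ and large $c$,
$$
\int\wt f^{\,2}d\rho=\frac1{2\pi i}\int_{\G_c}m\wt f^{\,2}d\l=\frac1{\pi i}\int_{\R+ic}(iz-\wh A(z))\,\wt f^{\,2}z\,dz=Q(f).
$$
The first equality is Cauchy's formula. The last one follows from Parseval's identity and from
$$
\frac1{\pi i}\int_{\R+ic}e^{2isz}\,\frac{\sin zx\,\sin zy}z\,dz=\frac12\,1_{\{|x-y|<2s<x+y\}}\qquad\text{for a.e. }s>0 .
$$
By Fatou's lemma, $Q(f)\ge\int\wt f^{\,2}d\rho$ for all real $f\in L^2(0,b)$. The right side is positive for $f\ne0$, since $\wt f$ has isolated zeros.

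The theorems of Remling and Simon now give a potential $V$ with the following property: for every $b$, the $A$-function of $V1_{[0,b]}$ coincides with $A$ on $[0,b]$. The Weyl function $m_b$ of $V1_{[0,b]}$ then satisfies $m-m_b=O(e^{-2b\Im z})$. For $x\le b$ the function $\Theta+m_b\Phi$ is the normalized Jost solution for $V1_{[0,b]}$, so it equals $e^{izx}(1+O(1/z))$. Now \eqref{Phi} gives \eqref{Psi}.
\end{proof}

\section{Spectral properties of $H$}

Let $V=p+q$, where $\supp q\subset[0,t]$. For a solution $y$ of $-y''+Vy=\l y$, let $\cM y$ be the solution which equals $y(x+1)$ for $x\ge t$. The operator $\cM$ is conjugate to the monodromy matrix of $p$. So it acts on the vector $(y(0),y'(0))$ by a matrix
\begin{equation}\label{M}
\begin{pmatrix}\D-B&F\\-N&\D+B\end{pmatrix},\qquad B^2-w^2=FN,
\end{equation}
where $B,F,N$ are real entire functions of $\l$.

Let $\Psi^+$ be the solution which equals $\psi$ for $x\ge t$, and let $D=\Psi^+(0)$ be the Jost function. The Weyl function of $H$ is $m=(\Psi^+)'(0)/D$. Since $\cM\Psi^+=(\D+w)\Psi^+$, we have
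\begin{equation}\label{m}
m=\frac{B+w}F=\frac N{B-w},\qquad m-m^*=\frac{2w}F,\qquad mm^*=\frac NF .
\end{equation}
For $q=0$ we have $F=\vp_0$. The Wronskians of $\Psi^+$ with $(\Psi^+)^*$ and with $\Phi$ give
\begin{equation}\label{FD}
F=\vp_0DD^*,\qquad D=1+\int_0^tq\,\psi\,\Phi\,dx .
\end{equation}
Inserting \eqref{as} and \eqref{Phi}, we obtain the asymptotics of \cite[Theorem 1.1]{K2}, now for $q\in L^1$:
\begin{equation}\label{D}
D=1+\frac{\wh q(z)-\wh q(0)}{2iz}+O\Big(\frac{e^{t(|\Im z|-\Im z)}}{z^2}\Big)\qquad\text{on both sheets over }W .
\end{equation}
The Volterra equation for $\Psi^+$ shows in the same way that \eqref{Psi} holds, see \cite[Lemma 2.2]{K2}. The resolvent kernel is $\Phi(x)(\Theta(y)+m\Phi(y))$ for $x<y$. Hence $\gS(q)$ is the divisor of poles of $m$ on $\L$.

Most of the next lemma can be found in \cite[Sect.~3]{K2}.

\begin{lemma}\label{LF}
i) The zeros of $F$ are the projections of the states, together with a simple zero at each closed gap. The divisor of $D$ is $\gS(q)-\gS_0$.

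\no ii) The divisor $\gS=\gS(q)$ satisfies {\rm(B)}, and the spectral measure of $H$ is
\begin{equation}\label{rho2}
d\rho=\frac{\sin k(\l+i0)}{\pi F(\l)}\,1_\s\,d\l-\sum_{P\in\gS\cap\L_1}\frac{2w(P)}{F'(\l(P))}\,\delta_{\l(P)} .
\end{equation}
\end{lemma}

\begin{proof}
i) By \eqref{m}, the poles of $m$ lie over zeros of $F$. We go through the possible positions of such a zero.

Let it lie in $\Omega$ and have order $l$. There $w\ne0$, so $B+w$ is nonzero at exactly one of the two points above it, and $B-w$ is nonzero at the other. By \eqref{m}, the function $m$ has a pole of order $l$ at the first point and is regular at the second.

Inside a band $FN=B^2+1-\D^2>0$, so $F\ne0$.

At a closed gap $\cM=\pm I$, so $B$, $F$ and $N$ vanish. The zero of $FN=B^2+1-\D^2$ is exactly double. Thus the zero of $F$ is simple, and $m$ is regular.

If $F$ vanishes at a branch point, then so does $B$, and $FN$ has a simple zero. Hence $F$ has a simple zero, and $m$ has a simple pole in the local parameter.

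The vector $D\cdot(1,m)$ is obtained from $(1,m_0)$ by an entire matrix of determinant $1$. These vectors therefore have the same order at each point of $\L$. This gives the divisor of $D$.

ii) On $\s$ we have $\Im m(\l+i0)=\sin k/F$, and $m$ has at most inverse square root singularities there. At an eigenvalue $m^*$ is regular, so $m$ and $2w/F$ have the same residue. This gives \eqref{rho2}. Since $H$ is self-adjoint and bounded below, the discussion in i) gives (B1).

Because $\rho\ge0$, the sign of $F$ inside the $n$-th band is $(-1)^{n-1}$. This gives (B2). At an eigenvalue in $\g_n$ the mass in \eqref{rho2} is positive iff $(-1)^nF'>0$. As $(-1)^nF>0$ just to the right of $E_n^+$, this is equivalent to (B3).
\end{proof}

Conversely, the algebraic structure \eqref{m} and a bound on the growth of $F$ force a potential to be eventually periodic.

\begin{lemma}\label{LP}
Let $V\in L^1_{loc}[0,\iy)$ be real and let $\tau\ge0$. Let $B$, $N$ and $F\not\equiv0$ be entire functions with
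$$
B^2-w^2=FN,\qquad F=O(e^{(1+2\tau)|\Im z|}/|z|).
$$
Suppose that $m=(B+w)/F$ is a Herglotz function on $\L_1$ and satisfies \eqref{Psi}. Then $V$ coincides on $(\tau,\iy)$ with a $1$-periodic potential whose Lyapunov function is $\D$, and $m$ is the Weyl function of $V$.
\end{lemma}

\begin{proof}
Put $\Psi=\Theta+m\Phi$ and $\Psi^*=\Theta+m^*\Phi=\Psi-2w\Phi/F$. Fix $x\ge\tau$, let $y=x+1$, and write the arguments as subscripts. Consider
$$
K=\frac F{2w}\big(e^{ik}\Psi_x\Psi_y^*-e^{-ik}\Psi_x^*\Psi_y\big).
$$
Using $e^{\pm ik}=\D\pm w$, we can write this function in two ways:
\begin{align*}
K&=\D(\Phi_x\Theta_y-\Theta_x\Phi_y)+F\Theta_x\Theta_y+B(\Theta_x\Phi_y+\Phi_x\Theta_y)+N\Phi_x\Phi_y\\
&=F\Psi_x\Psi_y-e^{ik}\Psi_x\Phi_y+e^{-ik}\Phi_x\Psi_y .
\end{align*}
The first line shows that $K$ is entire in $\l$. The second line and the Herglotz bound $|m|\le C(1+|\l|^2)/|\Im\l|$ give $|K|\le Ce^{C|z|}(1+|\Im\l|^{-2})$. Averaging $\log|K|$ over unit disks, we see that $K$ has order at most $\frac12$.

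Now let $\l\to\pm i\iy$. By \eqref{as}, \eqref{Phi} and \eqref{Psi}, the first term of the second line is $O(e^{2(\tau-x)\Im z}/|z|)$, and the other two are $O(1/z)$. So $K\to0$ along the imaginary axis. The Phragm\'en--Lindel\"of theorem gives $K=0$.

Fix a non-real $\l$ with $F(\l)\ne0$. The solutions $\Psi,\Psi^*$ are linearly independent. Hence $K=0$ means that
$$
\big(e^{-ik}\Psi(x+1),\,e^{ik}\Psi^*(x+1)\big)=c(x)\big(\Psi(x),\Psi^*(x)\big),\qquad x\ge\tau,
$$
with a $C^1$ function $c$. Taking Wronskians we get $c^2=1$, so $c$ is constant. By \eqref{Psi}, $c=1$ if $\l$ is large and imaginary. By analyticity, $\Psi(x+1)=e^{ik}\Psi(x)$ for all $x\ge\tau$ and all non-real $\l$. Thus $V(x+1)=V(x)$ for a.e. $x>\tau$, the number $e^{ik}$ is a Floquet multiplier, and $\Psi\in L^2(\R_+)$.
\end{proof}

\section{Proof of the main theorems}

We begin with Theorem \ref{T2}, which is used in the proof of Theorem \ref{T1}.

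\begin{proof}[\bf Proof of Theorem \ref{T2}]
By \eqref{FD} and \eqref{D}, $F/\vp_0=1+O(1/n)$ on $\partial U_n$. So $F$ has exactly one zero in $U_n$ for large $n$. By Lemma \ref{LF}, the divisor of $D$ on $\cU_n$ is $P_n-P_n^0$, where $P_n\in\g_n^c$. From \eqref{D} and the mean value property,
$$
\langle\log D\rangle_\pm=\pm\frac{\wh q(\pm\pi n)-\wh q(0)}{2\pi in}+O(n^{-2}).
$$
Lemma \ref{LA} with $\delta=O(1/n)$ gives \eqref{rot}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
{\it Necessity and uniqueness.} Let $q\in\cQ_t$. Lemma \ref{LF} gives (B). Choose any $\gD\in\T$ with $\gD\le\gS(q)$, which is possible by (B2). Then $G=F/\vp_\gD=DD^*\vp_0/\vp_\gD$ is a real entire function. It is $O(e^{2t|\Im z|})$ in $W$, and hence everywhere.

Theorem \ref{T2} gives $\l_n-\l_n^0=O(1/n)$. On the line $\Im z=1$ we have $DD^*=G_q+O(z^{-2})$ by \eqref{D}. So \eqref{ph2} yields
$$
z(G-G_q)=O(|z|^{-1}\log|z|),\qquad \Im z=1 .
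$$
By the Paley--Wiener theorem, $G$ has the form \eqref{G} with a real $u\in L^1(0,t)$. By the Hausdorff--Young inequality, $u-q\in L^r$ for all $r<\iy$.

Suppose that $u=0$ on $(\tau,t)$ for some $\tau<t$. Then Lemma \ref{LP} applies to $F=\vp_\gD G$ and shows that $p+q$ is periodic on $(\tau,\iy)$. Thus $q=0$ there, a contradiction. Hence $u\in\cQ_t$. This proves (A) and ii), and \eqref{rho2} gives iii).

The function $G$ has order $\frac12$ and tends to $1$ as $\l\to+\iy$, so it is determined by its zeros. Hence $\gS(q)$ determines $F$, then $\rho$, and then $q$.

To prove (C), let $d=\gS(q)-\gS_0$ and
$$
S=\frac{D^*}D=\frac{G\,\vp_\gD}{D^2\vp_0}.
$$
Since $D$ has the divisor $d$, the last two conditions in \eqref{S} hold, and $\log|S|-L$ is harmonic in $\Omega$. This difference is continuous in $\C$ and vanishes on $\s$, where $D^*=\ol D$. By Lemma \ref{LG} ii), \eqref{ph1} and \eqref{D}, it tends to $0$ on the circles $|z|=\pi(n+\frac12)$. So it vanishes identically, and Lemma \ref{LS} gives (C).

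\medskip
{\it Sufficiency.} Let $\gS=\gD+\gR\in\cS_t$, where $\gD=\sum P_n$. Put $G=G_u$, $F=\vp_\gD G$ and $d=\gS-\gS_0$. By (B), the function $G$ has no zeros in the interior of $\s$ and has an even number of zeros on each $\ol\g_n$, $n\in\cN$. Also $G\to1$ as $\l\to+\iy$. Hence $F/\vp_0>0$ in the interior of $\s$. Together with (B1) and (B3), this shows that \eqref{rho2} defines a positive measure $\rho$ whose support is bounded below.

\medskip
{\it Step 1. The sum rules imply that $P_n$ is close to $P_n^0$.} Take $S$ from Lemma \ref{LS} and put $X=F/(\vp_0S)$. Its divisor is $(d+d^*)-(d^*-d)=2d$, and it is real on the gaps. At a branch point $E$ the function $F/\vp_0$ has order $d(E)$ in $\l$. So just inside the adjacent gap it has the sign $(-1)^{d(E)}=S(E)$. All zeros and poles of $X$ have even order. It follows that $X\ge0$ on each $\g_n^c$, $n\in\cN\cup\{0\}$.

By Lemma \ref{LG} ii), $S/G$ is a unimodular constant times $e^J$. The constant is $1$, since $S/G=\vp_\gD/(\vp_0X)$ is positive far out on the negative axis. Therefore
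$$
X=e^{-J}\vp_\gD/\vp_0=1+O(|z|^{-3/4})\qquad\text{on $\L_1$ over }W .
$$
Since $XX^*=(F/\vp_0)^2$, we get $X=1+O(n^{-3/4})$ on the whole boundary of $\cU_n$.

The function $X$ has an even divisor and winding number zero along $C_+$. So it has a meromorphic square root $Y$ on $\cU_n$ which is close to $1$ on $C_+$. This root is real on $\g_n^c$. By reflection in this circle, it is close to $1$ on $C_-$ as well. For large $n$ its divisor is $P_n-P_n^0$. Lemma \ref{LA} and \eqref{ph2} give
\begin{equation}\label{cl}
\theta(P_n)-\theta(P_n^0)=O(n^{-3/4})\ \ (\mathrm{mod}\ 2\pi),\qquad \frac{\vp_\gD}{\vp_0}=1+O(|z|^{-5/3})\ \text{ in }W .
\end{equation}

For $n\in\cN$, $n\ge n_0$, with $n_0$ large, put $\tau_n=-w(P_n)/F'(\l_n)$ and $\tau_n^0=-w(P_n^0)/\vp_0'(\l_n^0)$. We claim that
\begin{equation}\label{tau}
\tau_n=O(n),\qquad \tau_n-\tau_n^0=O(n^{1/4}).
\end{equation}
On $\g_n^c$ we have $w=\frac12|\g_n|\,\eta_n(\l)\sin\theta$. Here $\eta_n$ is an analytic square root of $w^2/((\l-E_n^-)(E_n^+-\l))$ in $U_n$, and $\eta_n=O(1/n)$. The functions
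$$
\chi_n=\eta_n\,\frac{\l-\l_n}F,\qquad \chi_n^0=\eta_n\,\frac{\l-\l_n^0}{\vp_0}
$$
are analytic in $U_n$. On $\partial U_n$ they are $O(n)$, and their ratio is $1+O(1/n)$ by \eqref{cl}. So $\chi_n-\chi_n^0=O(1)$ in $U_n$. The distance from $\g_n$ to $\partial U_n$ is of order $n$, so $\chi_n'=O(1)$ on $\g_n$. Now \eqref{tau} follows from $\tau_n=-\frac12|\g_n|\chi_n(\l_n)\sin\theta(P_n)$, the same formula for $\tau_n^0$, and \eqref{cl}.

\medskip
{\it Step 2. Construction of a potential.} Choose a large $c$ such that $\G=\G_c$ encloses $\supp\rho$ and contains no zero of $F$. Let $f(s)=O(s^{-2})$ be a rational function with poles outside $\G$. We apply the residue theorem to $fw/F$ in the part of $\L_1$ inside $\G$. We cut this region along $|\Re z|=\pi(n+\frac12)$, where $w/F=O(z)$, and let $n\to\iy$.

The jump across $\s$ gives the absolutely continuous part of $\rho$. For $n\ge n_0$ the mass of $\rho$ at $\l_n$ is $-(w/F')(\l_n)+\tau_n$, with $w$ taken on $\L_1$, whether or not $P_n$ lies on $\L_1$. Since $G$ has finitely many zeros inside $\G$, we obtain
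\begin{equation}\label{res}
\int f\,d\rho=\frac1{2\pi i}\int_\G f\,\frac wF\,ds+\sum_{n\in\cN,\ n\ge n_0}\tau_nf(\l_n)+\ell(f).
\end{equation}
Here $\ell(f)$ is a fixed finite linear combination of values of $f$ and its derivatives at points inside $\G$. Fix $\l_*<-c^2$. The choice $f=(s-\l_*)^{-2}$ shows that $\int(1+s^2)^{-1}d\rho<\iy$.

The same formula holds for the spectral measure of $H_0$, with $\vp_0,\tau_n^0$ in place of $F,\tau_n$. We subtract the two formulas for
$$
f(s)=\frac1{s-\l}-\frac1{s-\l_*},\qquad \l=z^2,\quad \Im z>c+1 .
$$
Let $\mathcal H^2$ be the Hardy space of the half-plane $\Im z>c+1$. Up to additive constants, the terms of the difference are as follows.

The terms $\ell(f)$ are $O(1/\l)$. By \eqref{tau} and \eqref{sum}, the difference of the sums is $O(|z|^{-3/4}\log|z|)$. Both belong to $\mathcal H^2$.

On $\G$ we have $w/\vp_0=iz+O(1)$, because $\vp_0=z^{-1}\sin z+O(z^{-2})$ there. So \eqref{G} and \eqref{cl} give
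$$
\frac wF-\frac w{\vp_0}=-i\int_0^tu\sin2zx\,dx+e(z)=-\wh u(z)+\int_0^tu\cos2zx\,dx+e(z),
$$
where $e(z)=O(|z|^{-2/3})$ lies in $L^2(\R+ic)$. The term $-\wh u$ is bounded and analytic outside $\G$, so it contributes $-\wh u(z)$. The cosine term is bounded and analytic inside $\G$, so it contributes $0$. The term $e$ contributes
$$
\frac1{2\pi i}\int_{\R+ic}e(\z)\Big(\frac1{\z-z}+\frac1{\z+z}\Big)d\z\ \in\ \mathcal H^2 .
$$

Using also \eqref{m0}, we find a constant $a$ such that the function $m(\l)=a+\int f\,d\rho$ satisfies
$$
m-iz+\wh p(z)+\wh u(z)\in\mathcal H^2 .
$$
Letting $\l\to-\iy$ shows that $a$ is real, so $m$ is a Herglotz function. By the Paley--Wiener theorem, $m=iz-\wh A(z)$, with absolute convergence for $\Im z\ge c+2$. The function $A$ is real, because $m$ is real near $-\iy$. Lemma \ref{LV} now gives a potential $V$ for which \eqref{Psi} holds.

\medskip
{\it Step 3. The potential is eventually periodic.} The functions $m$ and $w/F$ have the same jump across $\s$. So $m-w/F$ is analytic at the interior points of $\s$. Near a branch point $E$ it is $O(1/|\Im\l|)$, and so it has at most a pole at $E$. Since $\rho(\{E\})=0$ and $F$ has at most a simple zero at $E$, it is $o(1/\eta)$ at $E+i\eta$ as $\eta\to0$. The singularity is therefore removable. Hence $B=Fm-w$ is entire, and $m=(B+w)/F$ extends to $\L$, with $m^*=m-2w/F$.

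We compute the poles of $m$. On $\L_1$ they are the points of $\gS\cap\L_1$. At these points $m^*$ is regular, by the choice of the masses in \eqref{rho2}. Over any other zero of $F$ in $\Omega$, the function $m$ has a pole on $\L_2$ whose order is that of the zero. At a branch point $m$ has a simple pole if $F$ vanishes there, and it is regular otherwise. There are no other poles. Thus the divisor of poles of $m$ is $\gS$.

In particular $N=Fmm^*$ is entire, and $B^2-w^2=FN$. By Lemma \ref{LP} with $\tau=t$, we have $V=\wt p+q$, where $\wt p$ is $1$-periodic with the Lyapunov function $\D$ and $\supp q\subset[0,t]$. Moreover, $m$ is the Weyl function of $V$. So the states of $V$ form the divisor $\gS$.

\medskip
{\it Step 4. The periodic part is $p$.} By \eqref{m}, our function $F=2w/(m-m^*)$ is the one attached to $V$ in Section 3. It has type $1+2t$. So \eqref{FD} and \eqref{D} exclude $\supp q\subset[0,\tau]$ with $\tau<t$. Thus $q\in\cQ_t$.

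Let $\wt\gS_0\in\T$ be the divisor of states of $\wt p$. The necessity part, applied to $\wt p+q$, gives $\cA_j(\gS)+2tj\equiv\cA_j(\wt\gS_0)\pmod2$ for all $j\in\cN$. Comparing this with (C) and using Lemma \ref{LJ}, we get $\wt\gS_0=\gS_0$. By \eqref{phiD} and \eqref{rho2}, the potentials $\wt p$ and $p$ have the same spectral measure. Hence $\wt p=p$ and $\gS=\gS(q)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
i) Let $\gS(q)=\gD+\gR$, where $\gD$ consists of the deleted states. By (C), the divisor $\gR$ determines $\cA(\gD)$. Lemma \ref{LJ} then determines $\gD$, and Theorem \ref{T1} determines $q$.

ii) For $p=0$ we have $\cN=\emptyset$. Theorem \ref{T1} then says that the states of the operators $H_*$, $q_*\in\cQ_t$, are exactly the divisors $\gR$ which satisfy (B1) and (B3) and project onto the zeros of some $G_u$, $u\in\cQ_t$, without zeros in $(0,\iy)$. These are also exactly the divisors $\gR\ge0$, disjoint from the circles, for which $\gD+\gR$ satisfies (A) and (B) on $\L$ for one, and then for every, $\gD\in\T$. By Lemma \ref{LJ}, condition (C) holds for exactly one $\gD$. It remains to apply Theorem \ref{T1}.

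iii) Write $\gS(q)=\gD+\gR$ as in (A). The number of points of $\gR$ on the circles is finite and even. Replace them by conjugate pairs of non-real points of $\L_2$. By \eqref{move}, the new divisor belongs to the class $\cS_t$ for $p=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
i) Let $\cN_R=\{n\in\cN:\g_n\subset(0,R)\}$ have $\nu$ elements. For $n\in\cN_R$ fix a point $P_n$ of $\gT$ on $\g_n^c$. Choose $K\ge2+\max_\T|r_j|$ for all $j\in\cN_R$.

The functions $1$ and $\omega_j$, $j\in\cN_R$, are linearly independent, as their values on $\s$ show. Being harmonic, they are independent on every open subset of $\Omega$. So the mapping
$$
(\mu_1,\dots,\mu_\nu)\mapsto\Big(\sum_l\omega_j(\mu_l)\Big)_{j\in\cN_R},\qquad \Im\mu_l>0,\quad|\mu_l|>R,
$$
has rank $\nu$ at some point, and it has a continuous local right inverse there. Place $\mu_l$ and $\ol\mu_l$ on $\L_2$, each with a large multiplicity $M$. We obtain a continuous family of divisors $\gZ(x)$, $x\in[-K,K]^{\cN_R}$, of degree $2M\nu$, such that $\cA_j(\gZ(x))\equiv x_j\pmod2$ for $j\in\cN_R$.

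Take any $u\in\cQ_t$. Remove from the zeros of $G_u$ a finite symmetric set of $n'$ zeros, where $n'\ge n'':=\deg\gT-\nu+2M\nu$. Choose this set so that it contains all zeros in $\{|\l|\le R\}\cup[0,\iy)$. Let $\gR'$ consist of the remaining zeros and of the point $-2R$ with multiplicity $n'-n''$, all placed on $\L_2$. By \eqref{move}, the divisor
$$
\gS=\gT+\gZ(x)+\gR'+\sum_{n\in\cN\setminus\cN_R}P_n
$$
satisfies (A) and (B) for all $x$ and all $P_n\in\g_n^c$, $n\in\cN\setminus\cN_R$. Its part over the disk is $\gT$.

Let $\gD=\sum_{n\in\cN}P_n$. By \eqref{rj}, there are constants $\alpha_j\in[0,2)$ such that (C) follows from the equations
\begin{align*}
x_j&=\alpha_j-r_j(\gD),&&j\in\cN_R,\\
\theta(P_j)&=\pi\big(r_j(\gD)+\cA_j(\gZ(x))-\alpha_j\big),&&j\in\cN\setminus\cN_R .
\end{align*}
The right sides define a continuous mapping of a product of compact intervals into itself. The Schauder--Tychonoff theorem gives a solution, and Theorem \ref{T1} gives $q$.

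ii) Let $S_1,S_2$ be the functions \eqref{S} for $q_1,q_2$. Put $S=S_1/S_2$ and $d=\gS(q_1)-\gS(q_2)$. On $\L_1$ the function $\log|S|$ is a finite combination of Green functions. So $S+S^*-2$ is a meromorphic function of $\l$ which is bounded near infinity, that is, a rational function. It vanishes at all but finitely many branch points, and there are infinitely many of these. Hence $S=1$. Thus $d^*=d$, and $d$ is even at the branch points. By (B1) this gives $d=0$, and so $q_1=q_2$.
\end{proof}

\begin{thebibliography}{Koo}
\bibitem[BG]{BG} Yu. Belov, P. Gubkin, Resonances sets of Schr\"odinger operators, arXiv:2602.04828.
\bibitem[Be]{Be} C. Bennewitz, A proof of the local Borg--Marchenko theorem, Comm. Math. Phys. 218 (2001), 131--132.
\bibitem[BW]{BW} B. M. Brown, R. Weikard, The inverse resonance problem for perturbations of algebro-geometric potentials, Inverse Problems 20 (2004), 481--494.
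\bibitem[IK]{IK} A. Iantchenko, E. Korotyaev, Periodic Jacobi operator with finitely supported perturbation on the half-lattice, Inverse Problems 27 (2011), 115003.
\bibitem[KiS]{KiS} R. Killip, B. Simon, Sum rules and spectral measures of Schr\"odinger operators with $L^2$ potentials, Ann. of Math. 170 (2009), 739--782.
\bibitem[Koo]{Koo} P. Koosis, The logarithmic integral I, Cambridge University Press, 1988.
\bibitem[K1]{K1} E. Korotyaev, Inverse resonance scattering on the half line, Asymptot. Anal. 37 (2004), 215--226.
\bibitem[K2]{K2} E. Korotyaev, Schr\"odinger operator with periodic plus compactly supported potentials on the half-line, arXiv:0710.2832.
\bibitem[K3]{K3} E. Korotyaev, Resonance theory for perturbed Hill operator, Asymptot. Anal. 74 (2011), 199--227.
\bibitem[KS]{KS} E. Korotyaev, K. M. Schmidt, On the resonances and eigenvalues for a 1D half-crystal with localised impurity, J. Reine Angew. Math. 670 (2012), 217--248.
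\bibitem[Kz]{Kz} R. Kozhan, Spectral and resonance problem for perturbations of periodic Jacobi operators, arXiv:1211.4274.
\bibitem[M]{M} V. A. Marchenko, Sturm--Liouville operators and applications, Birkh\"auser, 1986.
\bibitem[MT]{MT} H. P. McKean, E. Trubowitz, Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points, Comm. Pure Appl. Math. 29 (1976), 143--226.
\bibitem[R]{R} C. Remling, Inverse spectral theory for one-dimensional Schr\"odinger operators: the $A$ function, Math. Z. 245 (2003), 597--617.
\bibitem[S1]{S1} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029--1057.
\bibitem[S2]{S2} B. Simon, Resonances in one dimension and Fredholm determinants, J. Funct. Anal. 178 (2000), 396--420.
\bibitem[SY]{SY} M. Sodin, P. Yuditskii, Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions, J. Geom. Anal. 7 (1997), 387--435.
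\bibitem[Z]{Z} M. Zworski, Distribution of poles for scattering on the real line, J. Funct. Anal. 73 (1987), 277--296.
\end{thebibliography}

\end{document}
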